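\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb}

\def \R{\mathbb{R}}
\def \Z{\mathbb{Z}}
\def \J{\mathcal{J}}
\def \K{\mathcal{K}}
\def \M{\mathcal{M}}
\def \C{\mathcal{C}}
\def \D{\mathcal{D}}
\def \E{\mathcal{E}}
\def \F{\mathcal{F}}
\def \B{\mathbf{B}}
\def \BO{\mathrm{BO}}
\def \id{\mathrm{id}}
\def \reg{\mathrm{reg}}
\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator{\hAut}{hAut}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[The exact range of the b-principle]{Singular cobordism categories and the exact range of the b-principle}
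\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sadykov identified the loop space of the cobordism category of manifolds with singularities in an open stable set $\J$ with the moduli space of closed singular manifolds, assuming that $\J$ contains all Morse singularities. We find the necessary and sufficient form of this theorem. The loop space is the group completion of the moduli space if and only if $\J$ contains all indefinite Morse singularities. More generally, let $k$ be the least Morse index in $\J$. For every tangential structure of finite type, the loop space is the moduli space of singular manifolds with $(k-1)$-connected structure map if and only if the Morse indices in $\J$ form an interval. For such $\J$ this determines the homotopy type of the whole moduli space.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

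In \cite{Sa1} Sadykov associated with every open stable set $\J$ of singularity types of maps of dimension $d\ge 0$ a cobordism category $\C_\J$ and a Thom spectrum $\B_\J$. The morphisms of $\C_\J$ are \emph{singular manifolds}, that is, fibers of maps with singularities in $\J$. Generalizing the theorem of Galatius, Madsen, Tillmann and Weiss \cite{GMTW}, he obtained a weak homotopy equivalence $B\C_\J\simeq\Omega^{\infty-1}\B_\J$. The endomorphisms of the empty object form the moduli space $\M_\J$ of closed singular manifolds, so there is a map
\begin{equation}\label{eq:alpha}
 \alpha\colon \M_\J\longrightarrow \Omega B\C_\J\simeq \Omega^\infty\B_\J .
\end{equation}
The second main theorem of \cite{Sa1} decomposes $\Omega B\C_\J$ into classifying spaces of diffeomorphism groups of singular manifolds. It is obtained by stratifying $\M_\J$ and showing that $\M_\J\simeq\Omega B\C_\J$ if $\J$ contains all Morse singularities.

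One says that $\J$ satisfies the \emph{b-principle} if $\alpha$ is a group completion, i.e., induces an isomorphism $H_*(\M_\J)[\pi_0^{-1}]\to H_*(\Omega^\infty\B_\J)$. The strongest general result known to us is in \cite{Sa3}: the b-principle holds for $d=0$, and it holds for $d\ge1$ if $\J$ contains all Morse singularities. It fails for $\J=\emptyset$ and $d\ge 1$. We decide it for every $\J$.

The \emph{Morse singularity of index $j$} is the type of the function germ $-x_1^2-\dots-x_j^2+x_{j+1}^2+\dots+x_{d+1}^2$. The indices $j$ and $d+1-j$ give the same type. It is \emph{definite} if $j=0$ or $j=d+1$, and \emph{indefinite} otherwise.

\begin{theorem}\label{th:b}
An open stable set $\J$ satisfies the b-principle if and only if it contains all indefinite Morse singularities. If $d\ge1$ and $\J$ contains all of these but not the definite one, then $\alpha$ restricts to a weak homotopy equivalence between the space of non-empty singular manifolds and $\Omega B\C_\J$. The same is true for oriented singular manifolds.
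\end{theorem}

When further indices are absent, $\Omega B\C_\J$ can still be a moduli space. To state this we allow a tangential structure $\theta\colon B\to\BO$, or $\theta\colon B\to \BO_{n+d}$ for singular manifolds cut out by a fixed number $n\geq1$ of equations (see section~\ref{s:sheaves}). Let $\M^m_{\J,\theta}$ denote the moduli space of those closed singular $\theta$-manifolds $W$ whose structure map $W\to B$ is $m$-connected. For $m=-1$ this is no condition. A non-empty open set $\J$ always contains a Morse singularity (Lemma~\ref{l:hess}).

\begin{theorem}\label{th:main}
Let $\J$ be a non-empty open stable set, and let $k$ be the least index of a Morse singularity in $\J$. Suppose that $B$ is non-empty and is homotopy equivalent to a CW-complex with finite $(k-1)$-skeleton. Then $\M^{k-1}_{\J,\theta}$ is a union of path components of $\M_{\J,\theta}$, and
\[
 \alpha\colon \M^{k-1}_{\J,\theta}\longrightarrow \Omega B\C_{\J,\theta}\simeq\Omega^\infty\B_{\J,\theta}
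\]
is a weak homotopy equivalence if and only if $\J$ contains the Morse singularities of all indices $j$ with $k\le j\le d+1-k$.
\end{theorem}

There is no restriction on $d$, and no further restriction on the non-Morse singularities in $\J$. The hypothesis of \cite{Sa1} and \cite{Sa3} is the case $k=0$. The finiteness of $B$ cannot be dropped, since without it $\M^{k-1}_{\J,\theta}$ is empty. There is also a version for manifolds with boundary (Theorem~\ref{th:rel}).

\begin{corollary}\label{c:type}
Suppose that the Morse indices in $\J$ are precisely $k,\dots,d+1-k$, where $k\ge1$. Then
\[
 \M_\J\;\simeq\;\bigsqcup_{\theta}\ \Omega^\infty\B_{\J,\theta}/\!\!/\hAut(\theta).
\]
Here $\theta$ ranges over the equivalence classes of fibrations $B\to\BO$ such that $B$ has finite $(k-1)$-skeleton and the fibers are $(k-2)$-truncated. The symbol $/\!\!/\hAut(\theta)$ denotes homotopy orbits for the self-equivalences of $B$ over $\BO$.
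\end{corollary}

\begin{example}
For $k=1$ the space $B$ is $\emptyset$ or $\BO$, and $\M_\J\simeq *\sqcup\Omega^\infty\B_\J$. In view of Remark~\ref{r:maps}, the cobordism group of $\J$-maps to a closed manifold $N$ is then $[N,\Omega^\infty\B_\J]$. In \cite{Sa2} this was proved for sets containing all folds.

For $k=2$ the space $B$ is a finite union of copies of $\BO$ and $\mathrm{BSO}$. Hence $\M_\J$ is the free $E_\infty$-space on $\Omega^\infty\B_\J\sqcup(\Omega^\infty\B^+_\J/\!\!/\Z_2)$, where $\B^+_\J$ is the oriented spectrum.
\end{example}

\begin{remark}
Besides \cite{Sa1,Sa3}, the closest earlier result is due to Perlmutter \cite[Theorem B]{Pe}, who extended a theorem of Madsen and Weiss \cite{MW} to Morse functions with indices in a symmetric interval. Up to the choice of a model, it is the ``if'' part of Theorem~\ref{th:main} when $n=1$ and $\J$ consists of Morse singularities only. A weak b-principle, for maps with additional framed fold components, is discussed in \cite{Sa4}.
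\end{remark}

Several of our tools are borrowed. The category of surgeries in section~\ref{s:surgery} is modeled on \cite{MW}, and the induction on the index follows \cite{Pe}. Contractibility of spaces of surgery data by general position is a technique of \cite{MW} and \cite{GR2}. The resolution by parallel cores and the passage from Theorem~\ref{th:main} to Corollary~\ref{c:type} are adapted from \cite{GR3}; on the level of components the latter goes back to Kreck \cite{Kr}. Delooping is used to prove h-principles in \cite{Ku}. The non-emptiness of the link in Lemma~\ref{l:link} is close to a criterion for regular zeros of quadratic maps in \cite[Chapter 20]{AS}.

\section{Outline}

Section~\ref{s:sheaves} contains the definitions. In section~\ref{s:scan} we prove the equivalence $B\C_{\J,\theta}\simeq\Omega^{\infty-1}\B_{\J,\theta}$ in our model, so that no theorem of \cite{Sa1} is needed. In section~\ref{s:conn} we show that the absence of Morse indices below $k$ forces all singularities in $\J$ to have $(k-2)$-connected links. This is what allows us to perform surgery inside an arbitrary singular manifold.

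In section~\ref{s:surgery} we adjoin surgeries of the indices $i,\dots,k-1$ to the moduli space formally, and obtain spaces $F_i$. In section~\ref{s:handles} we show that attaching a handle of index at least $i-1$ is an equivalence on $F_i$. Thus $F_0$ inverts every cobordism. In section~\ref{s:suff} we remove the added surgeries one index at a time. The necessity statements are proved in section~\ref{s:nec}, and the proofs of Theorem~\ref{th:b} and Corollary~\ref{c:type} are completed in section~\ref{s:last}.

\section{Sheaves of singular manifolds}\label{s:sheaves}

\subsection{Singularities}

As in \cite{Sa1,Sa3}, all singular germs under consideration are assumed to have stable unfoldings. Let $J_n$ be the set of $\infty$-jets of germs $(\R^{n+d},0)\to(\R^n,0)$ that are regular or of a type in $\J$. The set $\J$ is \emph{open} if every $J_n$ is open. It is \emph{stable} if a germ is of a type in $\J$ exactly when its unfoldings are.

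By Mather's theory (see \cite{GWPL}), such germs are finitely determined for contact equivalence, and a stable set is invariant under contact equivalence. Therefore a singular germ in $J_n$ is an isolated singular point of its zero set. After the regular variables are split off, it is contact equivalent to a polynomial germ $(\R^{d+c},0)\to(\R^c,0)$ in $J_c$ with zero differential.

\subsection{Sheaves}

We use presheaves of spaces on the category of smooth manifolds. The \emph{classifying space} $|\F|$ of a presheaf is the realization of $[p]\mapsto\F(\Delta^p_e)$, where $\Delta^p_e$ is the extended simplex. The \emph{stalks} of $\F$ are the spaces of germs of sections at $0\in\R^r$, $r\ge0$. We need three facts.
\begin{itemize}
\item[(S1)] The functor $|-|$ commutes with homotopy colimits and finite products, and takes concordant maps to homotopic maps.
\item[(S2)] A map which is a weak equivalence on stalks induces a weak equivalence of classifying spaces.
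\item[(S3)] If $\F$ is a homotopy sheaf, then $[X,|\F|]$ is the set of concordance classes of sections over the manifold $X$.
\end{itemize}
The first is formal, and the third is \cite[Theorem 1.1]{BBP}. The second holds because stalkwise equivalences are generated by hypercovers \cite{DHI}, and hypercovers realize to weak equivalences \cite{DI}.

We usually omit the bars, and call a map an \emph{equivalence} if it induces a weak equivalence of classifying spaces. For example, a map that forgets a locally existing datum ranging over a convex set is an equivalence. Indeed, its \v Cech nerve resolves the target by (S2), and is homotopically constant by linear interpolation.

\subsection{Singular manifolds}

Fix $n\ge1$ and a fibration $\theta\colon B\to\BO_{n+d}$. A $\theta$-structure on a vector bundle of rank $n+d$ is a lift of its classifying map. A $\theta$-structure on a manifold $V$ of dimension $e\le d+1$ is one on $TV\oplus\R^{n+d-e}$. These structures form a space, and an identification of $\theta$-structures always means a homotopy which is part of the data. A \emph{$\theta$-embedding} is a codimension zero embedding together with such an identification.

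\begin{definition}
A \emph{family of singular manifolds} over $X$ consists of
\begin{itemize}
\item a submersion $\pi\colon U\to X$ with $(n+d)$-dimensional fibers $U_x$ and a $\theta$-structure on the vertical tangent bundle, and
\item a smooth map $f\colon U\to\R^n$ whose jet along the fiber of $\pi$ lies in $J_n$ at each point of $W=f^{-1}(0)$.
\end{itemize}
Only the germ of these data along $W$ is retained. The family has \emph{boundary} $P$, a closed $\theta$-manifold of dimension $d-1$, if the germ of $U$ along $W\cap\partial U$ is identified, over $X\times\R^n$ and with its $\theta$-structure, with the germ of $X\times P\times(-\infty,0]\times\R^n$ along $X\times P\times0\times0$.

We write $\M(P)$ for the homotopy sheaf of families with boundary $P$ for which $\pi|W$ is proper. We put $\M=\M_{\J,\theta}=\M(\emptyset)$.
\end{definition}

We denote a singular manifold by its zero set $W$, and the set of its regular points by $W^\reg$. A compact $W$ has finitely many singular points, each with a conical neighborhood. So $W$ is a Euclidean neighborhood retract, and $W^\reg$ has the homotopy type of a finite complex.

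A smooth $d$-dimensional $\theta$-manifold $V$ is regarded as the singular manifold $V\times\R^n\to\R^n$. Accordingly, an embedding of $V$ into a family means an embedding germ $X\times V\times\R^n\to U$ over $X\times\R^n$. The map $(\pi,f)$ is a submersion at regular points. Hence a germ of a $\theta$-embedding into $W_x^\reg$ along a compact set extends to a germ of a family of such embeddings near $x$, compatibly with collars.

By Sard's theorem and openness, every point of $\M(P)$ is joined by a path to a smooth manifold. If $Y$ is a $(d+1)$-dimensional $\theta$-cobordism with a Morse function $y$ whose singularities are in $\J$, then the maps $f_t=(y-t,\id)$ on $Y\times\R^{n-1}$ form a path in $\M$. The same holds relative to a boundary. Conversely, after a small perturbation of a path between closed smooth manifolds, $f^{-1}(0)$ is a cobordism on which the parameter is a Morse function. Its singularities are in $\J$, since $(\pi,f)$ unfolds both $\pi|W$ and $f|U_x$.

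\subsection{The category and the spectrum}

The objects of $\C=\C_{\J,\theta}$ are the closed $\theta$-manifolds of dimension $d-1$, taken as a discrete set. The space of morphisms from $P$ to $Q$ is $\M(\bar P\sqcup Q)$, where the bar denotes reflection of the collar coordinate. Composition is gluing. Gluing a cylinder is concordant to the identity, so cylinders are homotopy units, and we regard $\C$ as an $\infty$-category.

Let $\Theta$ be the homotopy fiber product over $\BO_{n+d}$ of $B$ and $J_n/\!\!/\mathrm O_{n+d}$. Let $\gamma$ be its tautological bundle of rank $n+d$. We define $\B=\B_{\J,\theta}$ to be the Thom spectrum of $\R^n-\gamma$, that is, $\Sigma^n\mathrm{MT}\Theta$.

For a stable structure $B\to\BO$ we apply these definitions to its pullbacks $B_n\to\BO_{n+d}$, and pass to the colimit along $f\mapsto f\times\id_\R$. If $\theta$ is omitted from the notation in the introduction, then $B=\BO$. The map $B_n\to B$ is $(n+d)$-connected. So the hypotheses of Theorem~\ref{th:main} pass to $B_n$, and it suffices to prove the positive statements for finite $n$.

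\begin{remark}\label{r:maps}
For $B=\BO$ we recover the objects of \cite{Sa1,Sa3}. If $f$ is transverse to $0$ on $U$, which is a generic condition, then $U=W\times\R^n$ and $\pi|W$ is a proper $\J$-map. Conversely, for large $n$ a proper $\J$-map $W\to X$ extends to a submersion germ on $W\times\R^n$, uniquely up to homotopy. Thus $[X,\M_\J]$ is the set of concordance classes of proper $\J$-maps to $X$.

The spectrum of \cite{Sa1} is built from jets of maps of vector bundles with trivialized source, and ours from jets with trivialized target. Adding the identity map of a complementary bundle gives maps in both directions, and these are mutually inverse in the colimit.
\end{remark}

\section{Homotopy types of singular cobordism categories}\label{s:scan}

Let $\D$ be the homotopy sheaf of families without boundary, equipped with a function $g\colon U\to\R$ such that $(\pi,g)$ is proper on $W$. If $\lambda_s$ is an isotopy of increasing embeddings $\R\to\R$, then the families $(g^{-1}(\lambda_s\R),\lambda_s^{-1}g)$ form a concordance. We call it \emph{stretching}.

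A \emph{formal} family is one in which $f$ is arbitrary, and we are given in addition a field $\sigma$ of fiberwise jets in $J_n$. Thus the fibers of $\pi$ carry a $\Theta$-structure. We obtain sheaves $h\M$ and $h\D$. Taking $\sigma$ to be the jet of $f$ gives maps $\M\to h\M$ and $\D\to h\D$.

\begin{theorem}\label{th:scan}
There are equivalences $B\C\simeq\Omega^{\infty-1}\B$ and $h\M\simeq\Omega^\infty\B$ under which the canonical map $\alpha\colon\M\to\Omega B\C$ corresponds to $\M\to h\M$.
\end{theorem}

\begin{proof}
\emph{Step 1: formal families.} By \cite[Section 3]{GR1}, for $p\ge1$ the moduli space of $\Theta$-manifolds with a proper map to $\R^p$ is equivalent to $\Omega^{\infty-p}\mathrm{MT}\Theta$. Moreover, translation along an additional coordinate maps it by an equivalence to the loop space of the next such space.

A germ along $f^{-1}(0)$ has a representative which is proper over $\{|f|<\varepsilon\}$, for a positive function $\varepsilon$ on $X$ or on $X\times\R$. Magnifying this neighborhood to $\R^n$ produces a proper family, uniquely up to concordance. Taking $p=n$ and $p=n+1$ we get $h\M\simeq\Omega^\infty\B$ and $h\D\simeq\Omega^{\infty-1}\B$, and the translation map $h\M\to\Omega h\D$ is an equivalence.

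\emph{Step 2: the map $\D\to h\D$ is an equivalence.} Take a formal family over a compact manifold $X$ which is genuine near $\partial X$. We may assume that $0$ is a regular value of $g$ on $U$, and that $\{|f|\le\eta,\ |g|\le\eta\}$ is compact for some $\eta>0$. Let $A$ be a compact polyhedral neighborhood of $\{|f|\le\eta,\ g=0\}$ in the hypersurface $g^{-1}(0)$.

Extend $\sigma$ to a field of jets of maps $U\to\R^n$ with underlying map $f$, equal to the jet of $f$ over a neighborhood of $\partial X$. Near $A$, membership in $J_n$ is guaranteed by closeness to $\sigma$ in jets of some finite order $r$. The holonomic approximation theorem \cite[Theorem 3.1.1]{EM}, in its relative form, gives a $C^0$-small diffeotopy $\varphi_s$ and a map $f'$ near $\varphi_1(A)$ whose $r$-jet is arbitrarily close to $\sigma$. Near $\partial X$ we have $\varphi_s=\id$ and $f'=f$.

Deform $g$ to $g'=g\circ\varphi_1^{-1}$. For small $\delta$ the map $f'$ is defined on $\{|f|\le\eta,\ |g'|<\delta\}$. Stretch $(-\delta,\delta)$ to $\R$, and then deform $f$ to $f'$ and $\sigma$ to the jet of $f'$ linearly. The zero sets stay in $\{|f|\le\eta/2\}$, so this is a concordance. It ends at a genuine family, and it is genuine over $\partial X$.

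Applying this to $S^m$ and $S^m\times[0,1]$, we see from (S3) that $[S^m,\D]\to[S^m,h\D]$ is bijective for all $m$. Disjoint union makes $\D\to h\D$ a map of H-spaces with grouplike target. Hence it is an equivalence.

\emph{Step 3: $B\C\simeq\D$.} A \emph{wall} in a family consists of a function $a$ on $X$, an object $P$ of $\C$, and an identification of the germ of the family along $W\cap\{g=a\}$ with a cylinder on $P$, in which $g-a$ is the collar coordinate. Let $\D_p$ be the presheaf of families with walls $a_0<\dots<a_p$.

Singular points are isolated. So, by the theorems of Sard and Ehresmann, every germ of a family has walls of arbitrarily large height. Any compact subset of the semi-simplicial space of walls of a germ is coned off by a higher wall. By (S2), the realization of $\D_\bullet$ is equivalent to $\D$.

Cutting along the walls yields $p$ composable morphisms and two half-infinite pieces, together with a convex choice of the $a_i$ and of $g$ between the walls. The half-infinite pieces form contractible spaces, as one sees by inserting a collar whose length tends to infinity. Hence $\D_\bullet$ is levelwise equivalent to the nerve of $\C$. Under this equivalence an endomorphism of $\emptyset$ goes to the loop in $\D$ that translates it along $\R$. Together with Step 1 this gives the assertion about $\alpha$.
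\end{proof}

\section{Connectivity of singular manifolds}\label{s:conn}

For a jet $\sigma$ we write $d\sigma$ and $d^2\sigma$ for its first and second derivatives. Its \emph{corank} is $n-\operatorname{rank}d\sigma$. If $\J\ne\emptyset$, then $k$ denotes the least Morse index in $\J$. It exists by part (a) of the next lemma, and $2k\le d+1$.

\begin{lemma}\label{l:hess}
Let $\sigma\in J_n$ have corank $c\ge1$, and let $\lambda\ne0$ be a covector annihilating the image of $d\sigma$.
\begin{itemize}
\item[(a)] If the restriction of $\lambda\, d^2\sigma$ to a $(d+1)$-plane $K\subset\ker d\sigma$ is a limit of non-degenerate forms of index $j$, then $\J$ contains the Morse singularity of index $j$.
\item[(b)] If $k\ge1$, then $\lambda\, d^2\sigma$ has at least $k+c-1$ negative squares on $\ker d\sigma$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Perturb $d\sigma$ so that its kernel is $K$ and its image is $\ker\lambda$. Perturb $d^2\sigma$ so that $\lambda\,d^2\sigma|K$ is non-degenerate of index $j$. The result is a Morse singularity of index $j$, and it lies in $J_n$ by openness.

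(b) The kernel has dimension $d+c$. If the claim fails, the form is non-negative on a subspace of dimension $d-k+2$. On a $(d+1)$-plane containing this subspace it is a limit of non-degenerate forms of some index less than $k$. This contradicts (a).
\end{proof}

We will use the following consequence of Morse theory. Suppose that all critical points of a function between two compact regular levels have at least $k$ negative squares. Then the same holds for a nearby Morse function, so the inclusion of the lower sublevel set in the upper one is $(k-1)$-connected.

\begin{lemma}\label{l:link}
Let $k\ge1$. The link of every singular point of a singular manifold $W$ is $(k-2)$-connected, and in particular non-empty. Consequently $W^\reg\to W$ is $(k-1)$-connected.
\end{lemma}

\begin{proof}
We may assume that the germ is a polynomial $p\colon(\R^{d+c},0)\to(\R^c,0)$ with $dp(0)=0$. Put $H=d^2p(0)$. For a small sphere $S_\varepsilon$, zero is a regular value of $p|S_\varepsilon$, and the zero set of $p$ inside $S_\varepsilon$ is the cone on $L=p^{-1}(0)\cap S_\varepsilon$ \cite[\S2]{Mi}. We claim that, for small $\varepsilon$, every critical point $x\notin L$ of $|p|^2$ on $S_\varepsilon$ has at least $k$ negative squares.

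Put $\lambda=p(x)/|p(x)|$. Then $\lambda\,dp(x)=\mu\langle x,\cdot\rangle$ for some number $\mu$. The Hessian of $\frac12|p|^2$ on $S_\varepsilon$ is the form
\[
 v\mapsto |dp(x)v|^2+|p(x)|\,\bigl(\lambda\,d^2p(x)(v,v)-\mu|v|^2\bigr),\qquad v\in x^\perp .
\]
Since $\lambda\,dp(x)$ vanishes on $x^\perp$, the first term vanishes on a subspace of codimension at most $c-1$ in $x^\perp$. So it suffices to show that $\lambda\,d^2p(x)-\mu|\cdot|^2$ has at least $k+c-1$ negative squares on $x^\perp$.

Suppose that this fails for a sequence $x\to0$. The numbers $\mu$ are bounded, because $dp(x)=O(|x|)$. We may therefore assume that $x/|x|\to u$, $\lambda\to\lambda_0$ and $\mu\to\mu_0$. Then
\[
 \lambda_0H(u,\cdot)=\mu_0\langle u,\cdot\rangle,\qquad
 \mu_0=\lambda_0H(u,u)=\lim 2|p(x)|/|x|^2\ge0 .
\]
Thus the negative eigenspaces of $\lambda_0H$ lie in $u^\perp$. By Lemma~\ref{l:hess}(b), the form $\lambda_0H-\mu_0|\cdot|^2$ has at least $k+c-1$ negative squares on $u^\perp$. This is an open condition, so we have a contradiction.

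It follows that $L\to S_\varepsilon$ is $(k-1)$-connected. Since $\dim S_\varepsilon\ge d\ge k$, the link is $(k-2)$-connected. Up to homotopy, $W$ is obtained from $W^\reg$ by attaching the cones on the links, which gives the last assertion.
\end{proof}

\begin{lemma}\label{l:const}
Let $0\le m\le k-1$. In a family in $\M(P)$, the condition that $W_x\to B$ is $m$-connected is locally constant in $x$. It holds if and only if $W_x^\reg\to B$ is $m$-connected.
\end{lemma}

\begin{proof}
The second statement follows from Lemma~\ref{l:link}. For the first, fix $x_0$ and write $N_x(\eta)=\{u\in U_x: |f(u)|\le\eta\}$. After shrinking $U$, choose a small $\eta>0$ such that $N_{x_0}(\eta)$ is compact, $\eta^2$ is a regular value of $|f|^2$ on $U_{x_0}$, and the fiberwise jet of $f-f(u)$ is in $J_n$ at every $u\in N_{x_0}(\eta)$. The same then holds for $x$ near $x_0$, and the $N_x(\eta)$ form a fiber bundle. It suffices to show that $W_x\to N_x(\eta)$ is $(k-1)$-connected.

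At a critical point $u\notin W_x$ of $|f|^2$, the covector $\lambda=f(u)$ annihilates the image of $df$. The Hessian of $|f|^2$ on $\ker df$ is $2\lambda\,d^2f$, which has at least $k$ negative squares by Lemma~\ref{l:hess}(b). On the collar $f$ is a projection, so the gradient can be taken tangent to $\partial U$. Hence $N_x(\eta'')\to N_x(\eta')$ is $(k-1)$-connected for all regular levels $0<\eta''<\eta'\le\eta$.

For small $\eta'$ there is a retraction $N_x(\eta')\to W_x$. For much smaller $\eta''$ the inclusion $N_x(\eta'')\to N_x(\eta')$ is homotopic, relative to $W_x$, to this retraction. Therefore $W_x\to N_x(\eta')$ is injective on all homotopy groups and surjective in degrees at most $k-1$. The lemma follows.
\end{proof}

So for $-1\le m\le k-1$ the singular manifolds with $m$-connected structure map form a union of components $\M^m(P)$ of $\M(P)$. Attaching cells of dimension at least $m$ preserves the $m$-connectivity of a map to $B$. Hence gluing on a smooth cobordism with handles of index at least $m$ preserves $\M^m$.

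\section{Surgery data}\label{s:surgery}

\begin{convention}
In sections~\ref{s:surgery}--\ref{s:suff} the Morse indices in $\J$ are precisely $k,\dots,d+1-k$, and $B$ has finite $(k-1)$-skeleton. Since $2(k-1)<d$, generic immersions of manifolds of dimension at most $k-1$ into $W^\reg$ are disjoint embeddings.
\end{convention}

\subsection{Cores}

Let $V$ be a smooth $d$-dimensional $\theta$-manifold with boundary $Q$. Let $K$ be the union of $Q$ and of finitely many disjoint, neatly embedded discs and spheres of dimension at most $k-1$ in $V$. Let $\M(Q,K)$ be the presheaf of families in $\M(Q)$ together with a germ along $K$ of a $\theta$-embedding of $V$ into the regular part, extending the collar. Let $Q_K$ be the inner boundary of a regular neighborhood of $K$.

\begin{lemma}\label{l:thick}
Gluing on the regular neighborhood is an equivalence $\M^m(Q_K)\to\M^m(Q,K)$ for all $m\le k-1$.
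\end{lemma}

\begin{proof}
Choose a nested sequence of regular neighborhoods shrinking to $K$, with inner boundaries $Q_r$. On stalks, $\M(Q,K)$ is the colimit of the presheaves $\M(Q_r)$. The maps in this colimit glue on cylinders, so they are equivalences, and (S2) applies. The discs and spheres have codimension at least $k$. Removing them therefore does not affect $m$-connectivity.
\end{proof}

\subsection{The category of surgeries}

Put $A_j^-=S^{j-1}\times\R^{d+1-j}$ and $A_j^+=\R^j\times S^{d-j}$. The complements of their core spheres are identified by $(u,rv)\leftrightarrow(ru,v)$, $r>0$. A \emph{surgery type} of index $j$ is a pair of $\theta$-structures on $A^-_j$ and $A^+_j$ with an identification over this common open set. We regard the types as a discrete set.

A \emph{surgery datum} in $W$ is a germ along the core of a $\theta$-embedding of $A_j^-$, with a given type, into the interior of $W^\reg$. To \emph{perform} it is to remove the core and glue in a neighborhood of the core of $A_j^+$. This depends only on the germ, and makes sense in families. For $j=0$ the core of $A_0^-$ is empty, and the surgery adds a sphere.

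For $0\le j<k$ let $\K_j$ be the following category. An object is a finite set $T$ whose elements are labeled by types of index $j$. A morphism $T\to T'$ is a label preserving injection $T'\to T$ together with a sign for each element outside its image. Put $\K_{\ge i}=\K_i\times\dots\times\K_{k-1}$.

For $T\in\K_{\ge i}$ let $\M(P;T)$ be the presheaf of families in $\M(P)$ with surgery data indexed by $T$, having the prescribed types and disjoint cores. It is a functor of $T$: we forget a datum with sign $-$, and we perform a datum with sign $+$. This commutes with the action of $\C$ on $P$. A surgery of index $j$ with $m\le j<k$ preserves $\M^m$, because it removes a sphere of codimension greater than $k$ and attaches cells of dimensions $j$ and $d$.

By Lemma~\ref{l:thick} there is an equivalence, natural in $P$,
\begin{equation}\label{eq:holes}
 \M^m(P\sqcup\partial T)\simeq\M^m(P;T),
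\end{equation}
where $\partial T$ has one copy of $S^{j-1}\times S^{d-j}$ for each element of $T$ of index $j$. Under \eqref{eq:holes}, forgetting a datum corresponds to gluing on $S^{j-1}\times D^{d+1-j}$, and performing it corresponds to gluing on $D^j\times S^{d-j}$. Both of these cobordisms have only handles of index at least $j$.

For $0\le i\le k$ we define
\[
 F_i(P)=\hocolim_{T\in\K_{\ge i}}\M^{i-1}(P;T).
\]
In particular $F_k(P)=\M^{k-1}(P)$. We define $F_i(Q,K)$, and $F_{i+1}(P;T)$ for $T\in\K_i$, in the same way, carrying the additional cores along and keeping all cores disjoint.

\subsection{Raising the connectivity}

\begin{lemma}\label{l:exist}
Let $0\le i<k$ and $W\in\M^{i-1}(P)$. There is a finite set of disjoint surgery data of index $i$ whose performance takes $W$ into $\M^i(P)$. They can be chosen disjoint from any finite collection of submanifolds of dimension at most $k-1$.
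\end{lemma}

\begin{proof}
The map $W^\reg\to B$ is $(i-1)$-connected, its source has the homotopy type of a finite complex, and $B$ has finite $i$-skeleton. Hence it becomes $i$-connected after attaching finitely many $i$-cells \cite{Wa}. Each cell is a map $(D^i,S^{i-1})\to(B,W^\reg)$, and provides a $\theta$-structure on the handle $D^i\times D^{d+1-i}$. This gives a surgery type, and a bundle isomorphism $TA_i^-\oplus\R^n\to TW^\reg\oplus\R^n$ covering the attaching map.

The pair $(\mathrm O_{d+n},\mathrm O_d)$ is $(d-1)$-connected, so the isomorphism destabilizes. By the Smale--Hirsch theorem it is homotopic to the differential of an immersion. By general position we obtain surgery data with the required disjointness.

The trace of these surgeries on $W^\reg$ is $i$-connected over $B$. It is obtained from the surgered manifold by attaching cells of dimension $d+1-i>i$. So the surgered manifold is $i$-connected over $B$ as well.
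\end{proof}

\begin{proposition}\label{p:surgery}
For $0\le i<k$ the inclusion
\[
 \hocolim_{T\in\K_i}F_{i+1}(P;T)\longrightarrow F_i(P)
\]
is an equivalence.
\end{proposition}

\begin{proof}
Fix an object of $\K_{\ge i+1}$. We suppress it from the notation; its cores are simply to be avoided. By (S2) it suffices to show that
\[
 \hocolim_{T\in\K_i}\M^{i}(P;T)\longrightarrow\hocolim_{T\in\K_i}\M^{i-1}(P;T)
\]
is a weak equivalence on each stalk. The stalk of the target is the classifying space of the $\infty$-category $\E$ of pairs $(W,T)$, where $W$ is a germ of a family with surgery data $T$. The stalk of the source corresponds to the full subcategory $\E'$ on which $W\to B$ is $i$-connected. By Lemma~\ref{l:const} this is a condition on the central fiber.

Let $\mathcal Z$ be the $\infty$-category of quadruples $(W,T,R,S)$, where $(W,T\sqcup R\sqcup S)\in\E$ and the result $W_S$ of performing $S$ is $i$-connected over $B$. A morphism may forget or perform elements of $T$, forget elements of $R$, and move elements from $R$ to $S$. There are three functors $\mathcal Z\to\E$, given by
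\[
 p=(W,T),\qquad q=(W,T\sqcup R\sqcup S),\qquad s=(W_S,T\sqcup R).
\]
Forgetting $R\sqcup S$ is a natural transformation $q\to p$, and performing $S$ is a natural transformation $q\to s$. The functor $s$ takes values in $\E'$. All three functors take $\mathcal Z'=p^{-1}(\E')$ to $\E'$.

Surgeries of index $i$ preserve $i$-connectivity. So $R$ and $S$ can be carried along any morphism of $\E$, and $p$ is a cocartesian fibration. We claim that its fibers are contractible.

A map from a finite complex to the fiber over $(W,T)$ involves only finitely many embedding germs. By Lemma~\ref{l:exist} there are data $S_0$, disjoint from all of these and from $T$, such that $W_{S_0}$ is $i$-connected over $B$. We choose them in the central fiber and extend them to the germ. On the full subcategory of pairs $(R,S)$ disjoint from $S_0$ there are natural transformations
\[
 (R,S)\leftarrow(R\sqcup S_0,S)\to(R,S\sqcup S_0)\leftarrow(R\sqcup S,S_0)\to(\emptyset,S_0).
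\]
They contract the given map, which proves the claim.

By Quillen's Theorem A, $p$ induces equivalences $B\mathcal Z\simeq B\E$ and $B\mathcal Z'\simeq B\E'$. The transformations $p\leftarrow q\to s$ now show that $s\circ p^{-1}$ is a homotopy inverse of $B\E'\to B\E$.
\end{proof}

\section{Attaching handles}\label{s:handles}

An \emph{elementary cobordism of index $j$} is a smooth $d$-dimensional $\theta$-cobordism that consists of a cylinder and one $j$-handle. Fix $0\le i\le k$. The aim of this section is the following statement.

\begin{proposition}\label{p:inv}
Every elementary cobordism $H\colon P\to Q$ of index $j\ge i-1$ induces an equivalence $F_i(P)\to F_i(Q)$.
\end{proposition}

We say that two smooth cobordisms $V,V'\colon P\to Q$ \emph{differ by a trace of index $j$} if they are joined, relative to the boundary, by a $(d+1)$-dimensional $\theta$-cobordism with a single handle, of index $j$.

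\begin{lemma}\label{l:trace}
Let $V$ and $V'$ be composites of cylinders and elementary cobordisms of index at least $i-1$. If they differ by a trace of index $j$ with $i\le j\le d+1-i$, then they induce homotopic maps $F_i(P)\to F_i(Q)$.
\end{lemma}

\begin{proof}
If $k\le j\le d+1-k$, the trace is a path from $V$ to $V'$ in $\C(P,Q)$. Gluing it on gives the homotopy, since $\M^{i-1}$ is a union of components.

Otherwise, the gradient flow of the trace exhibits $V'$ as the result of a surgery of index $j$ on $V$, and $V$ as the result of a surgery of index $d+1-j$ on $V'$. One of these two indices lies in $[i,k-1]$. By symmetry we may assume that it is $j$. Call the datum $t$.

Gluing on $V$ together with $t$ gives maps $\M^{i-1}(P;T)\to\M^{i-1}(Q;T\sqcup t)$, natural in $T$, and hence a map $F_i(P)\to F_i(Q)$. There are two natural transformations $T\sqcup t\to T$, one for each sign. They show that this map is homotopic both to the map induced by $V$ and to the map induced by $V'$.
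\end{proof}

\begin{lemma}\label{l:refl}
Let $H\colon P\to Q$ be elementary of index $j$. There are elementary cobordisms $H',H''\colon Q\to P$ of index $d-j$ such that $P\times I$ and $H'\circ H$ differ by a trace of index $j$, while $Q\times I$ and $H\circ H''$ differ by a trace of index $d-j$.
\end{lemma}

\begin{proof}
Attach a $j$-handle to the top of $(P\times I)\times[0,1]$ along the attaching sphere of $H$, placed in $P\times\{1/2\}$. The top of the resulting manifold $Y$ is the union of $H$ and its mirror image $H'$. Give the union $Y_0$ of the bottom and the sides of $Y$ the product $\theta$-structure.

Both $Y_0\cup H$ and $Y$ are obtained from $P$, up to homotopy, by attaching the same $j$-cell. Thus $Y_0\cup H\to Y$ is a homotopy equivalence, and the $\theta$-structure extends over $Y$. We give $H'$ the restricted structure. To construct $H''$, view $H$ as a $(d-j)$-handle attached to $Q$ and argue in the same way.
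\end{proof}

Now let $i\ge1$, let $H\colon P\to Q$ be elementary of index $j\ge d-i+1$, and put $m=d-j\le i-1$. Then $H$ is a regular neighborhood of $Q\cup e(D^m\times0)$, where $e\colon D^m\times D^j\to H$ is an embedding with $e^{-1}(Q)=S^{m-1}\times D^j$. Choose distinct interior points $z_0,z_1,\dots$ on a diameter of $D^j$. For a finite non-empty set $S$ of indices put
\[
 K_S=Q\cup e(D^m\times\{z_s: s\in S\})\subset H .
\]
Forgetting cores makes $F_i(Q,K_S)$ a contravariant functor of $S$.

\begin{lemma}\label{l:cores}
The forgetful map $\hocolim_S F_i(Q,K_S)\to F_i(Q)$ is an equivalence.
\end{lemma}

\begin{proof}
Fix $T\in\K_{\ge i}$ and a germ $W$ in $\M^{i-1}(Q;T)$. The homotopy fiber over $W$ of the map of stalks is the homotopy colimit over $S$ of the spaces of disjoint $\theta$-embedded cores indexed by $S$. A map from a finite complex to this fiber involves finitely many indices and finitely many embedding germs. It is contracted by the inclusions $S\subset S\cup\{s\}\supset\{s\}$, once we have a core with a new index $s$ that is disjoint from these germs and from $T$. By (S2) it suffices to find such a core.

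The core is already embedded near its boundary, by the collar. Since $W^\reg\to B$ is $m$-connected, the structure map of the core lifts to $W^\reg$ relative to the boundary, up to homotopy. This gives an isomorphism $TH\oplus\R^n\to TW^\reg\oplus\R^n$ along the core. It destabilizes relative to the boundary because $m<d$. The relative Smale--Hirsch theorem and general position now give the required $\theta$-embedding germ.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:inv}]
If $i\le j\le d-i$, then Lemmas~\ref{l:trace} and~\ref{l:refl} show that $F_i(H)$ has a left and a right homotopy inverse. This settles the case $i=0$, so let $i\ge1$. The same lemmas give one more statement:
\begin{itemize}
\item[$(*)$] if $j=i-1$, then $F_i(H)\circ F_i(H'')\simeq\id$, where $H''$ has index $d-i+1$.
\end{itemize}

We treat the indices $j\ge d-i+1$ by induction on $j$. Note that $j\ge i$, since $2i\le d+1$. We claim that each map
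\begin{equation}\label{eq:face}
 F_i(Q,K_{S'})\longrightarrow F_i(Q,K_S),\qquad S'=S\sqcup\{s\},\quad S\neq\emptyset,
\end{equation}
is an equivalence.

Choose regular neighborhoods $H_S\subset H_{S'}$ of $K_S\subset K_{S'}$ in $H$. By Lemma~\ref{l:thick}, the map \eqref{eq:face} corresponds to gluing on the cobordism $E$ that lies between their inner boundaries. Let $\ell$ be the segment from $z_s$ to an adjacent point $z_{s_0}$, $s_0\in S$. The strip $e(D^m\times\ell)$ is the core of an $(m+1)$-handle on $H_{S'}$ inside $H$, and this handle cancels the $m$-handle around the core $s$. Read in the direction of $Q$, it is an elementary cobordism $G$ of index $j-1$, with $\theta$-structure restricted from $H$, and $E\circ G$ is a cylinder. Thus $F_i(E)\circ F_i(G)$ is an equivalence.

If $j-1\ge i$, then $F_i(G)$ is an equivalence by the first paragraph or by the induction hypothesis. If $j-1=i-1$, then $F_i(G)$ has a left inverse by what we have just shown, and a right inverse by $(*)$. In both cases $F_i(E)$ is an equivalence, which proves the claim.

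The poset of finite non-empty sets $S$ is contractible. So the claim and Lemma~\ref{l:cores} imply that $F_i(Q,K_{\{0\}})\to F_i(Q)$ is an equivalence. By Lemma~\ref{l:thick} this map is $F_i(H)$. This completes the induction.

The remaining case $j=i-1$ follows from $(*)$, because $F_i(H'')$ is now known to be an equivalence.
\end{proof}

\section{The loop space of a singular cobordism category}\label{s:suff}

The following theorem, with $P=\emptyset$, is the ``if'' part of Theorem~\ref{th:main}.

\begin{theorem}\label{th:rel}
For every object $P$, the canonical map from $\M^{k-1}(P)$ to the space of paths from $\emptyset$ to $P$ in $B\C$ is an equivalence.
\end{theorem}

\begin{proof}
For a functor $F$ from $\C$ to spaces, let $\widehat F(P)$ be the homotopy fiber over $P$ of $\hocolim_\C F\to B\C$. There is a natural map $F\to\widehat F$. It is an equivalence if $F$ takes all morphisms to equivalences, by Quillen's Theorem B. The construction $F\mapsto\widehat F$ commutes with homotopy colimits, since these are stable under homotopy pullback. For $F=\C(Q,-)$ the space $\hocolim_\C F$ is contractible, and $\widehat F(P)$ is the space of paths from $Q$ to $P$.

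Apply this construction to the functors $\M(-;T)$, and call the result $\Lambda(P;T)$. By \eqref{eq:holes}, $\M(-;T)$ is corepresented by $\overline{\partial T}$, so its homotopy colimit over $\C$ is contractible. Hence $T\mapsto\Lambda(P;T)$ takes all morphisms of $\K_{\ge0}$ to equivalences. Put
\[
 G_i(P)=\hocolim_{T\in\K_{\ge i}}\Lambda(P;T).
\]
We show by induction on $i$ that the natural map $F_i(P)\to G_i(P)$ is an equivalence. The case $i=k$ is the theorem.

Every morphism of $\C$ is joined by a path to a smooth one, and hence to a composite of cylinders and elementary cobordisms. By Proposition~\ref{p:inv}, the functor $F_0$ inverts all morphisms. Therefore $F_0\simeq\widehat F_0\simeq G_0$.

Assume the assertion for some $i<k$. For $T\in\K_i$ put $G_{i+1}(P;T)=\hocolim_{T'\in\K_{\ge i+1}}\Lambda(P;T\sqcup T')$. By Proposition~\ref{p:surgery} and the induction hypothesis, the map
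\begin{equation}\label{eq:over}
 \hocolim_{T\in\K_i}F_{i+1}(P;T)\longrightarrow\hocolim_{T\in\K_i}G_{i+1}(P;T)=G_i(P)
\end{equation}
over $B\K_i$ is an equivalence. The diagram on the right takes all morphisms to equivalences. So does the diagram on the left: by \eqref{eq:holes} its maps are given by attaching handles of index at least $i$, and Proposition~\ref{p:inv} applies to $F_{i+1}$. Hence the map induced by \eqref{eq:over} on homotopy fibers over $T=\emptyset$ is $F_{i+1}(P)\to G_{i+1}(P)$, and it is an equivalence.
\end{proof}

\section{Missing indices}\label{s:nec}

In this section $\J$ is an arbitrary open stable set, $B$ is non-empty, and $\theta$ may be stable or unstable. The next proposition contains the ``only if'' parts of Theorems~\ref{th:b} and~\ref{th:main}.

\begin{proposition}\label{p:nec}
Suppose that $\J$ does not contain the Morse singularity of some index $j$ with $1\le j\le(d+1)/2$. Then $\alpha$ is not a group completion. If moreover $\J\neq\emptyset$ and $j>k$, then $\alpha|\M^{k-1}$ is not an equivalence.
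\end{proposition}

We use the vector field cobordisms of Reinhart \cite{Re}. Let $Y$ be a $\theta$-cobordism from $V$ to $V'$ each component of which has zero Euler characteristic relative to $V$. Let $y\colon Y\to[0,1]$ be equal to the collar coordinate near the boundary. By the Poincar\'e--Hopf theorem, $dy$ extends from the boundary to a nowhere vanishing $1$-form $\beta$. The maps $f_t=(y-t,\id)$ and the regular jets $\sigma=(\beta,\id)$ form a path from $V$ to $V'$ in $h\M$. We call it a \emph{regular formal path}.

\begin{proof}[Proof for $j\ge2$]
For a closed smooth manifold $V$ let $\tau(V)$ be the logarithm of the order of the torsion subgroup of $H_{j-1}(V;\Z)$. Let $Y$ be the trace of a surgery on $V$ of index different from $j$ and $d+1-j$. Then $H_j(Y,V)=0$ and $H_{j-1}(Y,V)$ is free. So $H_{j-1}(V)$ and $H_{j-1}(Y)$ have the same torsion, and the same applies to the other end of $Y$. Therefore $\tau$ defines an additive function on $\pi_0\M$.

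The suspension $\Sigma^{j-2}\R P^2$ is a polyhedron in $\R^{j+2}\subset\R^{d+1}$. Let $Y_1$ be its regular neighborhood and $N=\partial Y_1$. Then $\chi(Y_1)=1$, and $N$ is $(j-2)$-connected by general position. By the Mayer--Vietoris sequence, $H_{j-1}(N)$ has the direct summand $H_{j-1}(Y_1)=\Z/2$.

Let $V$ be a non-empty closed smooth $\theta$-manifold. Since $Y_1$ is parallelizable, the $\theta$-structure extends over the boundary connected sum $(V\times I)\natural Y_1$. This cobordism gives a regular formal path from $V$ to $V\#N$. But $\tau(V\#N)>\tau(V)$. Thus $\alpha$ is not injective on the Grothendieck group of $\pi_0\M$.

Suppose that $j>k$. If $\M^{k-1}$ is empty there is nothing to prove. Otherwise we can take $V$ in $\M^{k-1}$. Then $V\#N$ is in $\M^{k-1}$ as well, so $\alpha|\M^{k-1}$ is not injective on $\pi_0$.
\end{proof}

\begin{proof}[Proof for $j=1$]
If $j>k$, then $k=0$ and $\M^{k-1}=\M$. An equivalence is a group completion, so it suffices to prove the first assertion.

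Let $\Delta\subset J_n$ be the possibly empty set of definite Morse jets. It is a submanifold of codimension $d+1$, and we claim that it is closed. Let $\sigma\in J_n$ be a limit of points of $\Delta$. Then there are a unit covector $\lambda$ annihilating the image of $d\sigma$, and a $(d+1)$-plane $K\subset\ker d\sigma$, such that $\lambda\,d^2\sigma|K\ge0$. A degenerate non-negative form is a limit of forms of index $1$, so by Lemma~\ref{l:hess}(a) this form is definite. If the corank were at least $2$, we could rotate $\lambda$ to $-\lambda$, and would meet a degenerate non-negative form on the way. Thus $\sigma\in\Delta$.

The normal bundle of $\Delta$ is $\operatorname{Hom}(\ker d\sigma,\operatorname{coker}d\sigma)$, and the cokernel is oriented by the sign of the Hessian. So a coorientation of $\Delta$ is the same as an orientation of the vertical tangent space of $U$. For a generic formal path, the latter is the same as a local orientation of the $(d+1)$-manifold $f^{-1}(0)$. We can therefore count with signs the points of $f^{-1}(0)$ at which $\sigma\in\Delta$.

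For a formal path $\xi$ between smooth manifolds, this gives an integer $\omega(\xi)$. Since $\Delta$ is closed, $\omega$ is invariant under homotopy relative to the ends. It is additive under concatenation and disjoint union, and is compatible with stabilization in $n$. It vanishes on regular formal paths.

On a genuine path, $\omega$ is, with a suitable overall sign, the number of minima minus the number of maxima. As there are no critical points of index $1$ or $d$, this is the increase in the number of components. In particular $\omega$ vanishes on $H_1(\M)$.

Suppose that $\alpha$ is a group completion. By additivity $\omega$ vanishes on $H_1(h\M)$, so $\omega(\xi)$ depends only on the ends of $\xi$. The parallelizable manifold $S^1\times D^d$ gives a regular formal path from $\emptyset$ to $N=S^1\times S^{d-1}$. Hence, for some smooth $Z$, there is a genuine path from $Z$ to $Z\sqcup N$. On this path $\omega$ equals the number of components of $N$. On the regular formal path with the same ends it is zero. This is a contradiction.
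\end{proof}

\section{Decomposition of the moduli space}\label{s:last}

\begin{proof}[Proof of Theorem~\ref{th:b}]
Necessity is Proposition~\ref{p:nec}. If $d=0$, then $\C$ has the single object $\emptyset$, and the b-principle follows from Theorem~\ref{th:scan} and the group completion theorem \cite{MS}.

Let $d\ge1$, and suppose that $\J$ contains all indefinite Morse singularities. Then $k=0$ or $k=1$. For $k=0$ the map $\alpha$ is an equivalence by Theorem~\ref{th:main}.

Let $k=1$. The spaces $\BO$ and $\mathrm{BSO}$ are connected, so $\M^0$ is the space of non-empty singular manifolds. Thus $\M=\{\emptyset\}\sqcup\M^0$, and $\alpha|\M^0$ is an additive equivalence by Theorem~\ref{th:main}. Let $e$ be the neutral element of the group $\pi_0\M^0$. Multiplication by $e$ maps $H_*(\M)$ to $H_*(\M^0)$ and is the identity on the latter. Hence $H_*(\M)[\pi_0^{-1}]=H_*(\M^0)\cong H_*(\Omega^\infty\B)$.
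\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:type}]
For a closed singular manifold $W$, the stable tangent bundle of $U$ gives a map $W\to\BO$. It has a Moore--Postnikov factorization $W\to B\xrightarrow{\theta}\BO$, unique up to equivalence, in which the first map is $(k-1)$-connected and the fibers of $\theta$ are $(k-2)$-truncated. Since $W$ has the homotopy type of a finite complex, $B$ has finite $(k-1)$-skeleton.

For this $\theta$, obstruction theory shows that composition with $W\to B$ identifies $\hAut(\theta)$ with the space of $(k-1)$-connected lifts of $W\to\BO$. For the other $\theta$ in the statement there are no such lifts.

Now consider a germ of a family. Its central fiber is a neighborhood retract, so germs of lifts are equivalent to lifts over the central fiber. By Lemma~\ref{l:const}, their $(k-1)$-connectivity can be checked on the central fiber too. Hence the forgetful map
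\[
 \bigsqcup_\theta\ \M^{k-1}_{\J,\theta}/\!\!/\hAut(\theta)\longrightarrow\M_\J
\]
is a weak equivalence on stalks, and an equivalence by (S2). The map $\alpha$ is natural in $\theta$, so Theorem~\ref{th:main} completes the proof; the case $B=\emptyset$ is trivial.
\end{proof}

\begin{remark}
If the Morse indices in $\J$ do not form a non-empty interval, then our results show that the b-principle fails for $d\geq1$, but they do not determine the homotopy type of $\M_\J$. For $\J=\emptyset$ that problem is the determination of $\mathrm{BDiff}\,M$ for all closed $d$-manifolds $M$.
\end{remark}

\end{document}
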